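# Short-Range Order in Substitutional Alloys from Effective Atomic Radius: An Exact Law and a Sharp Lattice-Independent Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Short-range order (SRO) in alloys results from both chemical bonding and atomic size. First-principles studies have found that it nevertheless correlates with the effective atomic radius of a few special structures. This correlation has remained empirical, and it has been an open question whether a threshold radius predicts ordering on different lattices. We treat both points for alloys with a power-law repulsion and a many-body bonding energy that is arbitrary apart from a bound on its decay with distance. We prove that contraction of the random alloy by a factor above $R_c=(\bar\varepsilon/\varepsilon_g)^{1/p}$ forces ordering at every temperature, in the sense that the Warren–Cowley parameters have a negative sum at some composition. Here $\bar\varepsilon$ and $\varepsilon_g$ are the arithmetic and geometric means of the elemental cohesive energies, and $p$ is the repulsive exponent. The threshold holds with full relaxation and any number of components, is independent of lattice and size mismatch, and cannot be lowered. When the bonding scales with a single power, bond lengths determine the SRO exactly. For nearest-neighbor chemistry with volume relaxation, the radius also decides the sign of the first-shell SRO at fixed composition and all temperatures, outside a narrow explicit window.

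## I. Introduction

The ratio of elemental atomic radii is the oldest geometric descriptor of SRO. It fails even to separate ordering from clustering alloys, because chemical interactions are usually at least as large as the strain energy. A change of volume on mixing carries more information, and it has long been related to the heat of formation [1]. A recent survey of 8715 intermetallics finds that contracted compounds tend to lie closer to the convex hull [2].

Yuge [3] brought this kind of information to SRO. He used a special quasirandom structure (SQS) and a projection state (PS), whose energy difference $\alpha$ gives the SRO to first order in $1/T$. For 28 equiatomic fcc binaries, density functional theory (DFT) showed a linear correlation between $\alpha$ and the ratio of the PS radius to the mean elemental radius. No clustering alloy had a ratio above 1.02. Related correlations were then found for seven ternary [4] and five quaternary [5] fcc alloys. Two problems were left open. Reference [3] asks whether a universal threshold radius classifies ordering and clustering on different lattices. Reference [4] asks for a quantitative formula for SRO in terms of geometry.

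In the present study we solve both problems for a class of energies that includes pair, second-moment and tight-binding bond models. We first derive an exact law for SRO in terms of relaxed bond lengths. We then prove a lattice-independent threshold for ordering, valid at all temperatures, and sharpen it for nearest-neighbor chemistry. Finally, we show which parts of the statement cannot be improved.

Two ingredients are known. Eliminating the bond order through the equilibrium condition is how Pauling's relation between bond energy and bond length arises in bond-order theory [6,7]. The link between concentration fluctuations and the curvature of the free energy is due to Bhatia and Thornton [8]. To our knowledge, the threshold, its optimality and the all-temperature bounds are new. All results are analytical, and no DFT calculation is reported.

## II. Methodology

We consider a periodic lattice of $N$ equivalent sites, each with $z$ first nearest neighbors (1NN). A configuration $\sigma$ places element $\sigma_i$ on site $i$, and $x$ denotes the atomic positions together with the cell. The energy, measured from free atoms, is

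$$E(\sigma,x)=\sum_{\langle ij\rangle}\varphi_{\sigma_i\sigma_j}(\ell_{ij})-W(\sigma,x),\tag{1}$$

where $\ell_{ij}$ is half the length of the 1NN bond $ij$. We make two assumptions.

**(H1)** The repulsion is $\varphi_{aa}(\ell)=C_a\ell^{-p_a}$ with $C_a>0$, and $\varphi_{ab}=\theta_{ab}\sqrt{\varphi_{aa}\varphi_{bb}}$ with $\theta_{ab}\ge1$.

**(H2)** Under a dilation $x\to\lambda x$, the bonding energy obeys $-dW/d\ln\lambda\le qW$, where $0<q<p_a$ for all $a$. Equality holds for the pure elements.

Apart from (H2) and lattice symmetry, $W$ is arbitrary. It may have any range and any many-body order. We call an alloy *scaling* if $\theta_{ab}=1$, all $p_a$ equal $p$, and $W(\sigma,\lambda x)=\lambda^{-q}W(\sigma,x)$.

The last property holds for power-law pair attractions. It holds for the second-moment form $W=\sum_i(\sum_j t_{\sigma_i\sigma_j}\ell_{ij}^{-2q})^{1/2}$ with arbitrary $t_{ab}\geq 0$ [9]. It also holds for the tight-binding bond energy with degenerate on-site levels, fixed site occupancies and hopping $\propto\ell^{-q}$ [10], because that energy is a minimum of linear functions of the hopping integrals. Canonical $d$-band values are $q=5$ and $p=10$ [11]. An additional attractive term that decays more slowly, such as a Madelung energy with fixed charges, preserves (H2).

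We write $U(\sigma)$ for the relaxed energy and use only the fact that the relaxed geometry is stationary under dilation. Volume relaxation and full anharmonic relaxation are thus both covered. In the relaxed pure element $a$ all bonds have the same half-length $r_a$, and $U=-N\varepsilon_a$. As in Ref. [3], vibrations are neglected.

Let $\langle\cdot\rangle_0$ denote the average over the random alloy, whose sites are occupied independently with concentrations $c_a$. We put

$$\bar\varepsilon=\sum_ac_a\varepsilon_a,\qquad \varepsilon_g=\prod_a\varepsilon_a^{c_a},\qquad \bar p=\sum_ac_ap_a,\qquad s=-\sum_ac_a\ln c_a .$$

The effective radius $\ell_i$ of atom $i$ is the geometric mean of its $z$ relaxed half-lengths. We define the contraction ratio $R$ by

$$\ln R=\frac{1}{N\bar p}\sum_i\Big\langle p_{\sigma_i}\ln\frac{r_{\sigma_i}}{\ell_i}\Big\rangle_0 .\tag{2}$$

For a common exponent, $R$ is the mean elemental radius divided by the mean radius in the alloy. This is the ratio of Ref. [3] with geometric means, and with bond lengths in place of the cube root of the volume. The two measures of length agree for isotropic relaxation. We show below that the configurations defining the PS may replace the random alloy.

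To describe equilibrium at $\beta=1/k_BT$, we define $f(c)$ as the minimum of $[\beta\langle U\rangle-\text{entropy}]/N$ over all distributions with mean composition $c$, with entropy in units of $k_B$. The minimizer is the semi-grand-canonical distribution. The function $f$ is convex and continuous on the composition simplex, and it equals $-\beta\varepsilon_a$ at its vertices. Its Hessian is the inverse of the covariance matrix of the particle numbers per site.

For a binary alloy with $c=c_A$ and Warren–Cowley parameters $\Gamma_j$ [12], this reads [8]

$$f''(c)=\frac{1}{c(1-c)\,S},\qquad S=\frac{\mathrm{Var}\,N_A}{Nc(1-c)}=1+\sum_{j\ne0}\Gamma_j .\tag{3}$$

Thus $S<1$ means net ordering and $S>1$ net clustering. Everything below is exact at finite $N$ unless a limit or an expansion is stated.

## III. Results and Discussions

We first remove the unknown bonding term from the relaxed energy. Let $e_a(\ell)=\varepsilon_a(r_a/\ell)^{p_a}$.

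**Result 1 (radius law).** *Every relaxed configuration satisfies*

$$-\frac{U(\sigma)}{N}\ \ge\ G(\sigma)\equiv\frac{2}{Nz}\sum_{\langle ij\rangle}\sqrt{e_{\sigma_i}(\ell_{ij})\,e_{\sigma_j}(\ell_{ij})},\tag{4}$$

*with equality for scaling alloys.*

*Proof.* The repulsion on bond $ij$ has exponent $p_{ij}=(p_{\sigma_i}+p_{\sigma_j})/2$. Stationarity under dilation and (H2) give $\sum p_{ij}\varphi_{ij}=-dW/d\ln\lambda\le qW$. With $\kappa_a=p_a/q-1>0$, it follows that

$$-U=W-\sum_{\langle ij\rangle}\varphi_{ij}\ \ge\ \sum_{\langle ij\rangle}\frac{\kappa_{\sigma_i}+\kappa_{\sigma_j}}{2}\,\varphi_{ij}.\tag{5}$$

For a pure element Eq. (5) is an equality, which fixes $\kappa_a\varphi_{aa}(\ell)=(2/z)\,e_a(\ell)$. Equation (4) follows from (H1) and $(\kappa_a+\kappa_b)/2\ge\sqrt{\kappa_a\kappa_b}$. For a scaling alloy every step is an equality. ∎

The function $G$ contains only bond lengths and pure-element data. For any scaling alloy, the ordering energy of Ref. [3] is therefore $\alpha=N(G_{\rm SQS}-G_{\rm PS})$, where we take the PS enriched in unlike pairs. This includes full relaxation.

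For isotropic relaxation to a radius $r$ we have $G=Ar^{-p}$. Here $A$ is the average of $g_{\sigma_i}g_{\sigma_j}$ over bonds, and $g_a=(\varepsilon_ar_a^p)^{1/2}$. Hence

$$\alpha=|U_{\rm SQS}|\left[1-\frac{A_{\rm PS}}{A_{\rm SQS}}\Big(\frac{r_{\rm SQS}}{r_{\rm PS}}\Big)^{p}\right].\tag{6}$$

Equation (6) holds for any number of components. It accounts for the finding of Ref. [4] that PS radii are best measured relative to the SQS.

The law extends to all temperatures. For a scaling binary alloy, $\partial f/\partial\beta=\langle U\rangle/N=-\langle G\rangle$ at fixed $c$, and $f=-s(c)$ at $\beta=0$. Equation (3) then gives

$$\frac1{S(c,\beta)}=1-c(1-c)\,\frac{\partial^2}{\partial c^2}\int_0^\beta\langle G\rangle_{c,\beta'}\,d\beta' .\tag{7}$$

The net SRO is thus fixed exactly by equilibrium bond lengths, whatever the chemical interactions are.

We next show that a single radius already forces ordering. Fix an interior composition $c_0$, evaluate $R,\bar\varepsilon,\varepsilon_g,\bar p$ and $s$ there, and define

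$$R_c=\Big(\frac{\bar\varepsilon}{\varepsilon_g}\Big)^{1/\bar p},\qquad \Delta=\varepsilon_gR^{\bar p}-\bar\varepsilon .\tag{8}$$

Then $\Delta>0$ exactly when $R>R_c$.

**Result 2 (threshold).** *Assume (H1), (H2) and $R>R_c$. For a binary alloy on any lattice and at every temperature,*

$$\int_0^1\frac{\omega(c)}{S(c,\beta)}\,dc\ \ge\ 1+\frac{\beta\Delta}{s},\tag{9}$$

*where $\omega$ is the probability density equal to $(1-c_0)/[s(1-c)]$ for $c\le c_0$ and to $c_0/(sc)$ for $c\ge c_0$. In particular, at every temperature there is a composition at which*

$$\sum_{j\ne0}\Gamma_j\ \le\ -\frac{\Delta}{\Delta+s\,k_BT}.\tag{10}$$

*For any number of components, the same bound holds for the infimum of $\sum_{j\ne0}\mathrm{corr}[v(\sigma_0),v(\sigma_j)]$ over compositions and nonconstant functions $v$ of the element.*

*Proof.* Apply the inequality of arithmetic and geometric means to the $Nz/2$ terms of Eq. (4). Since $\ln e_a$ is affine in $\ln\ell$,

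$$\ln G(\sigma)\ge\frac1{Nz}\sum_i\sum_{j\,\text{1NN of}\,i}\ln e_{\sigma_i}(\ell_{ij})=\frac1N\sum_i\ln e_{\sigma_i}(\ell_i).\tag{11}$$

The random average of the right-hand side is $\ln(\varepsilon_gR^{\bar p})$. Result 1 and Jensen's inequality give $-\langle U\rangle_0/N\ge\bar\varepsilon+\Delta$. Using the random alloy as a trial distribution in the definition of $f$, we obtain

$$f(c_0)\le-\beta(\bar\varepsilon+\Delta)-s .\tag{12}$$

For a binary alloy, let $F(c)=f(c)+s(c)+\beta\bar\varepsilon(c)$. Then $F(0)=F(1)=0$ and $F(c_0)\le-\beta\Delta$. By Eq. (3), $F''=(1/S-1)/[c(1-c)]$. With $K(c)=\min(c,c_0)[1-\max(c,c_0)]$, integration by parts gives

$$-F(c_0)=\int_0^1K F''\,dc=s\int_0^1\omega(c)\Big(\frac1S-1\Big)dc .\tag{13}$$

The boundary terms vanish, because $F$ is a difference of convex functions continuous on $[0,1]$, so that $c(1-c)F'\to0$ at both ends. Direct integration shows that $\int\omega\,dc=1$, and Eq. (9) follows. At some composition $1/S$ is at least its average, which gives Eq. (10).

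For more components, let $C(c)$ be the covariance matrix of the particle numbers per site, and let $C_0(c)$ be that of the random alloy. We have

$$\frac{v^TCv}{v^TC_0v}=1+\sum_{j\ne0}\mathrm{corr}[v(\sigma_0),v(\sigma_j)].$$

Let $t$ be the infimum of this ratio. If $t=0$ there is nothing to prove. Otherwise $C\ge tC_0$ at all compositions. The Hessians of $f$ and $-s$ are $C^{-1}$ and $C_0^{-1}$ on the simplex, so $f+s/t$ is concave. It therefore lies above the linear interpolation of its vertex values, that is, $f(c_0)+s/t\ge-\beta\bar\varepsilon$. With Eq. (12) this gives $t\le s/(s+\beta\Delta)$. ∎

The proof allows two extensions.

- The average in Eq. (2) may be taken over any ensemble with mean composition $c_0$ and entropy $N(s-D)$. Then $\beta\Delta$ is replaced by $\beta\Delta-D$. The half-space that defines a PS has $D=O(\ln N/N)$ as long as it contains a fixed fraction of the configurations at that composition. It thus gives the same threshold for large $N$.
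- Suppose that $\theta_{ab}<1$, or that the pure elements have their own exponents $q_a$. Put $\kappa_a=p_a/q_a-1$ and $\eta=\min_{a,b}\theta_{ab}[(p_a+p_b)/2q-1]/\sqrt{\kappa_a\kappa_b}$. For $\eta>0$, Eq. (4) holds with $\eta G$ in place of $G$, and the threshold becomes $R_c\,\eta^{-1/\bar p}$. For $\bar p=10$, a 10% shortfall in $\eta$ moves it by about 1%.

Neither the lattice nor the elemental radii appear in $R_c$. Among the eight elements of Ref. [3], the measured cohesive energies range from 2.95 eV for Ag to 6.94 eV for Ir [13]. All 28 equiatomic alloys therefore have $\bar\varepsilon/\varepsilon_g\le1.093$. This gives $R_c\le1.009$ for $p=10$ and $R_c\le1.015$ for $p=6$. Using the arithmetic mean of the elemental radii adds at most 0.2%. With no fitted quantity, the threshold lies just below the empirical value 1.02 of Ref. [3]. This comparison shows consistency of scale and is not a test of (H1) and (H2) against DFT.

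We now turn to the first shell at fixed composition. Reference [3] found that volume-relaxed and fully relaxed values of $\alpha$ have a correlation coefficient of 0.98, which motivates keeping the atoms on ideal sites. We relax isotropically and let the binary energy have the 1NN form of Connolly–Williams type [14],

$$E/N=\sum_ac_aE_a(r)+n\,J(r).\tag{14}$$

Here $n$ is the fraction of unlike bonds. The pure-element curves $E_a$ may be of many-body origin. We write $u(n)$ for the minimum of Eq. (14) over $r$, and $\bar n=2c(1-c)N/(N-1)$ for the mean of $n$ at $\beta=0$.

**Result 3 (first shell).** *(a) Assume (H1), (H2) and Eq. (14). Compute $R$ from one configuration with $0<n_0\le\bar n$, such as an SQS with $n_0=2c(1-c)$. If $R>R_c$, then at every temperature $\langle n\rangle\ge m>\bar n$. Here $m$ is the mean of $n$ in the rigid 1NN Ising antiferromagnet with energy $-N\Delta\,n/n_0$.*

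*(b) Consider an equiatomic scaling alloy with $W=\sum_{\langle ij\rangle}w_{\sigma_i\sigma_j}\ell_{ij}^{-q}$ and $w_{ab}>0$. Let $r_0$ be its radius at $n=1/2$, and define*

$$r_\pm^{\,p-q}=\frac{A_0}{B_1}\left[1+\frac{q\mu}{p\mp(p-q)\mu}\right],\tag{15}$$

$$A_0=\frac{(g_A+g_B)^2}{4},\qquad B_1=\frac{\varepsilon_Ar_A^q+\varepsilon_Br_B^q}{2},\qquad \mu=\Big(\frac{g_A-g_B}{g_A+g_B}\Big)^2 .$$

*On any lattice and at every temperature, $\langle n\rangle>\bar n$ if $r_0<r_-$, and $\langle n\rangle<\bar n$ if $r_0>r_+$.*

*Proof.* (a) The function $y(n)=u(n)+\Delta\,n/n_0$ is concave, being a minimum of affine functions. Since $E_a(r)\ge-\varepsilon_a$, we have $y(0)\ge-\bar\varepsilon$. Equations (4) and (11) give $y(n_0)\le-\bar\varepsilon$. By concavity, $y\ge y(n_0)$ on $[0,n_0]$, and $y$ is nonincreasing beyond $n_0$.

The Ising mean increases strictly with $\beta$, so $m>\bar n\ge n_0$. Consequently

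$$(n-m)\big[e^{-\beta Ny(n)}-e^{-\beta Ny(m)}\big]\ge0$$

for every configuration. Averaging in the Ising ensemble gives $\langle(n-m)e^{-\beta Ny}\rangle_{\rm Ising}\ge0$. The true Boltzmann weight is the Ising weight times $e^{-\beta Ny}$, so $\langle n\rangle\ge m$.

(b) Let $\xi=1-2n$ be the 1NN correlation. Counting bonds gives

$$\frac EN=\frac{qAr^{-p}-pBr^{-q}}{p-q},\qquad A=A_0(1+\mu\xi),\qquad B=B_0(1+\nu\xi),$$

where $B_0(1+\nu)=B_1$ and $|\nu|<1$. The minimum lies at $r^{p-q}=A/B$, so $r_0^{p-q}=(A_0/B_1)(1+\nu)$. The relaxed energy is $u=-B^{p/(p-q)}A^{-q/(p-q)}$, and

$$\frac{du}{d\xi}=\frac{|u|}{p-q}\,\frac{q\mu-\nu\,[\,p+(p-q)\mu\xi\,]}{(1+\mu\xi)(1+\nu\xi)} .\tag{16}$$

The numerator is positive on all of $[-1,1]$ when $r_0<r_-$, and negative when $r_0>r_+$. The Boltzmann weight is then strictly increasing or strictly decreasing in $n$, respectively. Its covariance with $n$ over configurations has the same sign, which proves the claim. ∎

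To leading order in $\mu$, the undecided window has relative width $2q\mu^2/p^2$. This is 0.1% for $p=10$, $q=5$ and $\mu=0.1$.

Equation (16) also yields the linear correlation observed in Ref. [3]. Let $r_*^{p-q}=(A_0/B_1)(1+q\mu/p)$, which lies inside the window. To first order in the PS correlation $\xi_{\rm PS}$ and in $r_0-r_*$,

$$\alpha\simeq-(p+q\mu)\,|U_{\rm SQS}|\,|\xi_{\rm PS}|\Big(1-\frac{r_0}{r_*}\Big).\tag{17}$$

The alloy radius enters at first order, with a slope of about $p$ times the cohesive energy. The differences between the elements shift $r_*$ from the mean elemental radius only at second order. This explains, within the model, why the alloy radius is a good descriptor while the ratio of elemental radii is not.

Finally, we ask whether Result 2 can be strengthened.

**Result 4 (optimality).** *(i) For given cohesive energies and exponent $p$, neither $R_c$ nor the coefficient of $\beta$ in Eq. (9) can be improved. (ii) For general $W$, neither the sum over shells nor the freedom in composition can be removed. (iii) Under (H1) and (H2) alone, no value of $R$ implies clustering. Without (H2), no value of $R$ implies ordering.*

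*Proof.* Take a scaling binary alloy with $g_A=g_B$ and $W=w(\sigma)\sum_{\langle ij\rangle}\ell_{ij}^{-q}$, where $w>0$. In a given configuration all bonds carry the same potential. The ideal lattice minimizes every bond separately, so it is fully relaxed. By choosing $w(\sigma)$ we can realize any negative energy $U(\sigma)$ with the correct pure-element values. Equation (11) is now an equality, so

$$\varepsilon_gR^p=\exp\langle\ln(-U/N)\rangle_0 .$$

(i) Choose $U=-\sum_i\varepsilon_{\sigma_i}+J_1N_{AB}$, where $N_{AB}$ counts unlike 1NN bonds. By the law of large numbers, $\Delta\to-zJ_1c_0(1-c_0)$ as $N\to\infty$. For small $J_1>0$, $R$ is arbitrarily close to $R_c$ from below. The alloy is then an Ising ferromagnet in a field, in which increasing functions are nonnegatively correlated [15]. Hence every $\Gamma_j\ge0$ at all temperatures and compositions. For $J_1<0$, Eq. (13) shows that the left-hand side of Eq. (9) is $1+\beta z|J_1|c_0(1-c_0)/s+O(\beta^2)$. Its coefficient of $\beta$ matches the bound as $N\to\infty$.

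(ii) Keep a small $J_1>0$ and add an energy $J_2$ for each unlike pair in the second shell, of coordination $z_2$, with $zJ_1+z_2J_2<0$. Then $R>R_c$ for large $N$, but $\Gamma_{\rm 1NN}=2\beta J_1c(1-c)+O(\beta^2)$ is positive at high temperature. Alternatively, take $U=-\sum_i\varepsilon_{\sigma_i}+Nh(N_A/N)$, with $h$ smooth and small, $h(0)=h(1)=0$, $h(c_0)<0$ and $h''(c_0)<0$. Again $R>R_c$ for large $N$. The second derivative of the Bernstein polynomial $\langle h\rangle_0$ converges to $h''$, so Eq. (7) gives $S(c_0)>1$ at high temperature.

(iii) Add a geometry-independent term $JN_{AB}$ to the energy of any binary alloy. No relaxed geometry changes, so $R$ is unchanged. For large $|J|$, configurations of a given composition are ranked in energy by $N_{AB}$. The first shell then orders at all temperatures if $J<0$, and clusters if $J>0$. The choice $J<0$ preserves (H1) and (H2). ∎

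Since $R_c$ grows without bound with the contrast in cohesive energy, part (i) also shows that no single number can serve as a threshold for all elements.

## IV. Conclusions

For alloys with a power-law repulsion and many-body bonding of bounded decay, we have replaced the empirical correlation between SRO and effective atomic radius by exact statements. In scaling alloys, relaxed bond lengths determine both the PS ordering energy and the net SRO at any temperature. A threshold that is universal across lattices exists, and it equals $(\bar\varepsilon/\varepsilon_g)^{1/\bar p}$. Contraction beyond it forces net ordering at some composition at every temperature, with full relaxation and any number of components. The threshold is sharp, and for general bonding it is necessarily one-sided. For volume-relaxed 1NN pair bonding, the radius classifies first-shell ordering and clustering at the equiatomic composition outside a narrow window. How closely DFT energies obey (H1) and (H2), and how vibrations shift the threshold, remain to be determined.
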